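\documentclass[aps,pre,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,stmaryrd,hyperref}
\newcommand{\de}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{A}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\ZZ}{{\bm Z}}
\newcommand{\moy}[1]{\left\langle #1\right\rangle}
\newcommand{\nb}[1]{\left\llbracket #1\right\rrbracket}

\begin{document}

\title{Dynamical equations of infinite-dimensional particle systems in non-uniform flows,\\ and the layering instability of uniform shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agoritsas, Maimbourg and Zamponi obtained the mean-field dynamics of a uniformly sheared particle system in dimension $d\to\infty$. We remove the assumption of uniformity. The solvent velocity, the external force, the temperature and the initial density may vary, with arbitrary amplitude, along any finite number of directions. A cavity computation gives closed equations at any rescaled density: a non-local force balance determines the deformation of the material, and it is coupled to scalar stochastic processes whose memory kernels depend on position. The known shear equations are the affine solution of this system. As an application, we show that this solution is unstable to layering in two regimes. For dilute Brownian hard spheres we obtain the growth rate in terms of Airy functions, and find unstable modes at every non-zero shear rate. For bounded potentials we find an instability at every density once the shear is fast enough, with an explicit growth rate.
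\end{abstract}

\maketitle
\tableofcontents

%_____________________________________________________________
\section{Introduction}

Dense amorphous materials seldom flow uniformly. They form shear bands, their particles migrate or order into layers, and the stress at one point depends on the flow nearby~\cite{BDBDM17,Goyon08}. Such effects are usually described by elasto-plastic models~\cite{NFMB18}, or by approximate microscopic closures. The latter include inhomogeneous mode-coupling theory~\cite{BBMR06}, and dynamical density functional theory supplemented by a flow kernel, which predicts layering above a critical shear rate~\cite{BK11,SAB17}. It would be useful to have a limit in which glassy memory and spatial structure can be treated together without a closure.

The limit of infinite dimension provides a closed dynamical mean-field theory (DMFT) for the memory. It was found first in equilibrium~\cite{MKZ16,KMZ16,Sz17,LBRS21}, and then out of equilibrium~\cite{AMZ1}. In Ref.~\cite{AMZ2}, which is our starting point, Agoritsas, Maimbourg and Zamponi extended it to an imposed uniform shear. Later work dealt with random local forcing~\cite{Ag21}, dilute active particles~\cite{PMWZ21}, gradient descent~\cite{MZ22} and transverse forces~\cite{GBSW24}. All these dynamical equations describe a statistically homogeneous state, with the same kernels for every particle. They cannot predict a flow profile, nor decide whether the homogeneous state is stable against spatial modulations. The closest work on spatial dependence is the replicated liquid theory in $1+\infty$ dimensions of Ref.~\cite{TY25}, in which a glass varies along one axis and the number of other axes diverges. That theory is static.

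Here we derive the dynamics in this kind of geometry, for any finite number of axes and any amplitude of the drive. The key quantity is the mean force exerted on a particle by its neighbours. Ref.~\cite{AMZ2} estimates it as $\OO(d^{3/2})$ and discards it, which is harmless there because it vanishes by parity. If the system varies on the scale $\ell/\sqrt d$, where $\ell$ is the interaction range, this force is as large as the drag of the solvent. It then changes the rescaled gaps between particles by a finite amount, and the deformation becomes an unknown of the problem. The resulting equation has the form of bond-based peridynamics~\cite{Si00}, with a bond law that is derived from the particle dynamics.

We define the model and its scalings in Sec.~\ref{sec:setting}, and carry out the cavity computation in Sec.~\ref{sec:cavity}. Sec.~\ref{sec:scalar} contains the main result, Eqs.~\eqref{eq:Z}--\eqref{eq:kernels}. There we also recover Ref.~\cite{AMZ2} and check the conservation laws and the equilibrium viscosity. In Sec.~\ref{sec:layer} we apply the equations to the stability of uniform shear, and Sec.~\ref{sec:concl} concludes. Like that of Ref.~\cite{AMZ2}, our derivation is a physical one, and we do not claim a convergence theorem. Its assumptions are listed in Sec.~\ref{sec:assump}. The stability analysis uses in addition an expansion in a small parameter, which leads to a two-body problem. For hard spheres this problem is treated exactly in Appendices~\ref{app:airy} and~\ref{app:sign}.

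%_____________________________________________________________
\section{Setting of the problem}
\label{sec:setting}

\subsection{Langevin dynamics with a non-uniform drive}

The particles have positions $\bm x_i\in\mathbb R^d$, interact through a radial potential $v$, and obey
\begin{equation}
\label{eq:model}
\begin{split}
& m\ddot{\bm x}_i+\zeta[\dot{\bm x}_i-\bm v_f(\bm x_i,t)]+\int_0^t\de s\,\Gamma_R(t,s)[\dot{\bm x}_i(s)-\bm v_f(\bm x_i(s),s)]
=-\sum_{j(\ne i)}\nabla v(\bm x_i-\bm x_j)+\bm f(\bm x_i,t)+\bm\xi_i\ ,\\
& \moy{\xi_{i,\mu}(t)\xi_{j,\nu}(s)}=\delta_{ij}\delta_{\mu\nu}\,[2\zeta T\delta(t-s)+\Gamma_C(t,s)]\ ,
\end{split}
\end{equation}
with centred Gaussian noise. We split the coordinates as
\begin{equation}
\bm x_i=\frac{\ell}{\sqrt d}\,(\bm z_i,\bm s_i)\ ,\qquad \bm z_i\in\mathbb R^n\ ,\quad \bm s_i\in\mathbb R^{d-n}\ ,
\end{equation}
and call the first $n$ directions \emph{driven} and the others \emph{neutral}. The solvent velocity and the external force lie in the driven directions, and
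\begin{equation}
\bm v_f=\frac{\ell}{\sqrt d}\,\bm V(\bm z,t)\ ,\qquad \bm f=\frac{2d^{3/2}}{\ell}\,\wh{\bm f}(\bm z,t)\ ,\qquad T=T(\bm z,t)\ ,
\end{equation}
where $\bm V$, $\wh{\bm f}$ and $T=1/\beta$ are arbitrary smooth functions independent of $d$. The case of Ref.~\cite{AMZ2} is $n=2$, $\bm V=\dot\gamma(t)z_2\hat{\bm x}_1$, $\wh{\bm f}=\bm 0$, with uniform temperature and density. As in that work we keep
\begin{equation}
\{\wh m,\wh\zeta,\mathcal G_R,\mathcal G_C\}=\frac{\ell^2}{2d^2}\{m,\zeta,\Gamma_R,\Gamma_C\}\ ,\qquad
v(r)=\bar v(h)\ ,\quad h=\frac d2\Big(\frac{r^2}{\ell^2}-1\Big)
\end{equation}
finite. This definition of the gap $h$ differs from the usual $d(r/\ell-1)$ by $\OO(1/d)$. The function $\bar v$ is smooth and short-ranged, and hard spheres are obtained as a limit at the end.

We label each particle by its initial driven coordinate $\ba=\bm z_i(0)$. The initial state is homogeneous and isotropic in the neutral directions. It has a density profile $\rho(\ba)$ and a pair correlation $g_{\rm in}(h_0;\ba,\bb)$, symmetric in $\ba$ and $\bb$. The rescaled packing fraction $\wh\varphi(\ba)=\rho(\ba)V_d\ell^d/d$ is finite, $V_d$ being the volume of the unit ball. If $m>0$, the initial velocities are Maxwellian at a temperature $T_0(\ba)$ around a given profile $\dot{\bm z}=\bm V_0(\ba)$. The thermodynamic limit is taken first, and then $d\to\infty$ at fixed $n$ and $t$.

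\subsection{Rescaled dynamics and statistics of the neighbours}

Let $\bm u_i(t)=\bm s_i(t)-\bm s_i(0)$ be the neutral displacement and $\bm e_{ij}=\bm s_i(0)-\bm s_j(0)$ the initial neutral separation. Writing $|\bm e_{ij}|^2=d+2k_{ij}$, we have the identity
\begin{equation}
\label{eq:gapmicro}
h_{ij}=k_{ij}+\tfrac12|\bm z_i-\bm z_j|^2+\bm e_{ij}\cdot(\bm u_i-\bm u_j)+\tfrac12|\bm u_i-\bm u_j|^2\ .
\end{equation}
With the friction operator $\FF\phi(t)=\wh\zeta\phi(t)+\int_0^t\de s\,\mathcal G_R(t,s)\phi(s)$, Eq.~\eqref{eq:model} becomes, without approximation,
\begin{align}
\label{eq:zmicro}
\wh m\ddot{\bm z}_i+\FF[\dot{\bm z}_i-\bm V(\bm z_i,t)]&=\wh{\bm f}(\bm z_i,t)-\frac1{2d}\sum_j\bar v'(h_{ij})(\bm z_i-\bm z_j)+\frac{\bm\eta_i^\parallel}{\sqrt d}\ ,\\
\label{eq:umicro}
\wh m\ddot{\bm u}_i+\FF\dot{\bm u}_i&=-\frac1{2d}\sum_j\bar v'(h_{ij})(\bm e_{ij}+\bm u_i-\bm u_j)+\frac{\bm\eta_i^\perp}{\sqrt d}\ .
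\end{align}
Each component of $\bm\eta_i=\ell\bm\xi_i/(2d)$ has covariance $\wh\zeta T\delta(t-s)+\frac12\mathcal G_C(t,s)$.

Around a particle of label $\ba$, the mean number of particles with label in $\de\bb$ and with $k_{ij}$ in $\de k$ is
$\rho(\bb)g_{\rm in}\,(\ell/\sqrt d)^d(d-n)V_{d-n}(d+2k)^{(d-n-2)/2}\de k\,\de\bb$. Since $V_{d-n}/V_d\simeq(d/2\pi)^{n/2}$, this is asymptotically
\begin{equation}
\label{eq:count}
d\,\wh\varphi(\bb)\,g_{\rm in}\,\frac{e^k\,\de k\,\de\bb}{(2\pi)^{n/2}}=d\,\wh\varphi(\bb)\,G(\ba-\bb)\,g_{\rm in}\,e^{h_0}\,\de h_0\,\de\bb\ ,\qquad h_0=k+\tfrac12|\ba-\bb|^2\ .
\end{equation}
Here and below, $G$ is the standard Gaussian density in the dimension of its argument. A particle thus has $\OO(d)$ neighbours, spread over a range $\OO(1)$ of the driven coordinates. We consider times at which the density has remained finite, so that this stays true.

%_____________________________________________________________
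\section{Cavity analysis of the high-dimensional dynamics}
\label{sec:cavity}

We show that the following picture is self-consistent. The quantities $\bm z_i(t)$ and $\bm u_i(t)\cdot\bm u_i(s)$ converge to deterministic functions $\ZZ_\ba(t)$ and $\mathcal C_\ba(t,s)$ of the label, while the projections $\bm e_{ij}\cdot\bm u_i$ keep finite fluctuations. Each step below uses only the past of the other two, so together they propagate the picture from $t=0$. The choice of a single Cartesian component as the cavity variable is taken from Refs.~\cite{ABUZ18,LBRS21}.

\subsection{Assumptions and power counting}
\label{sec:assump}

We call \emph{bond} a pair that interacts during the time interval considered. We make the two assumptions that underlie the homogeneous theory~\cite{AMZ1,AMZ2,LBRS21}.

\textit{(i)} The bonds locally form a tree. The neighbours of a particle are drawn independently according to Eq.~\eqref{eq:count}, and the directions of the $\bm e_{ij}$ are independent and uniform. For independent initial positions the reason is simple. There are $\OO(d^p)$ paths of $p\ge2$ bonds from a particle, and their ends are at distance $\sqrt p\,\ell$, so each closes into a loop with a probability exponentially small in $d$. For an equilibrium liquid this is the truncation of the virial series~\cite{FP99}, with $g_{\rm in}=e^{-\bar v(h_0)/T_0}$. The argument concerns the neutral directions only and is insensitive to the drive.

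\textit{(ii)} At fixed time, the dynamics can be expanded in a perturbation that vanishes as $d\to\infty$, and the expansion can be estimated term by term.

We need the size of the response $\mathcal X_{ij,i'j'}(t,s)$ of $\bar v'(h_{ij}(t))$ to a shift of the gap $h_{i'j'}(s)$. The diagonal response is $\OO(1)$. By Eq.~\eqref{eq:umicro}, a finite change of the force on the bond $ij'$ displaces $\bm u_i$ by $\OO(1/d)\,\bm e_{ij'}$. This changes the adjacent gap $h_{ij}$ by a term of order $\bm e_{ij}\cdot\bm e_{ij'}/d=\OO(d^{-1/2})$, of random sign. It also changes $\bm z_i$ and $|\bm u_i|^2$ by $\OO(1/d)$. By iteration, the response between bonds $p$ steps apart has a part $\OO(d^{-p/2})$ of random sign and a systematic part $\OO(d^{-p})$. There are $\OO(d^p)$ bonds at that distance. The systematic part therefore matters only if a finite fraction of the bonds is perturbed coherently and by a finite amount. Such coherent effects are kept to all orders, through $\ZZ_\ba$ and the kernels.

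\subsection{Adding one neutral coordinate}

Fix a neutral direction $\mu$, and set $U_i=\sqrt d\,u_{i,\mu}$ and $\epsilon_{ij}=e_{ij,\mu}$. The $\epsilon_{ij}$ of different bonds are independent and asymptotically standard Gaussian. Eq.~\eqref{eq:umicro} gives
\begin{equation}
\wh m\ddot U_i+\FF\dot U_i=-\frac1{2\sqrt d}\sum_j\epsilon_{ij}\bar v'(h_{ij})-\frac1{2d}\sum_j\bar v'(h_{ij})(U_i-U_j)+\eta_{i,\mu}\ .
\end{equation}
This direction contributes $\epsilon_{ij}(U_i-U_j)/\sqrt d+\OO(1/d)$ to the gap~\eqref{eq:gapmicro}. Let $h^0_{ij}$ be the gaps of the system in which this contribution is deleted. Neither they nor their responses depend on the signs of the $\epsilon_{ij}$. Expanding around that system, we find
\begin{equation}
\label{eq:expand}
\begin{split}
\wh m\ddot U_i+\FF\dot U_i={}&\eta_{i,\mu}-\frac1{2\sqrt d}\sum_j\epsilon_{ij}\bar v'(h^0_{ij})-\frac1{2d}\sum_j\bar v'(h^0_{ij})(U_i-U_j)\\
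&-\frac1{2d}\sum_j\sum_{(i'j')}\epsilon_{ij}\epsilon_{i'j'}\int_0^t\de s\,\mathcal X_{ij,i'j'}(t,s)\,[U_{i'}(s)-U_{j'}(s)]+\OO(d^{-1/2})\ .
\end{split}
\end{equation}

In the double sum, the bonds at distance $p\ge1$ give $\OO(d^{p+1})$ terms of size $d^{-p/2}$ and random sign. Their total is $d^{-1}d^{(p+1)/2}d^{-p/2}=d^{-1/2}$, so only $(i'j')=(ij)$ survives. The remaining terms in $U_j$ have zero mean by the reflection $s_\mu\to-s_\mu$. They are averages over $\OO(d)$ asymptotically independent branches of the tree, and are also $\OO(d^{-1/2})$. The coefficients of $U_i$ obey the law of large numbers, with $\epsilon_{ij}^2$ replaced by 1. Because the distribution~\eqref{eq:count} depends on $\ba$, so do the limits:
\begin{equation}
\label{eq:kersums}
\begin{split}
\frac1{2d}\sum_j\big[\bar v'(h_{ij}(t))\delta(t-s)+\mathcal X_{ij,ij}(t,s)\big]&\to\kappa_\ba(t)\delta(t-s)-\MM_{R,\ba}(t,s)\ ,\\
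\frac1{2d}\sum_j\bar v'(h_{ij}(t))\bar v'(h_{ij}(s))&\to\MM_{C,\ba}(t,s)\ .
\end{split}
\end{equation}
Finally, the first sum in Eq.~\eqref{eq:expand} is Gaussian by the central limit theorem, with covariance $\MM_{C,\ba}/2$.

Hence $U_i$ converges to a Gaussian process $u_\ba$ that solves $\LL_\ba u_\ba=\Xi_\ba$, where
\begin{equation}
\label{eq:L}
\begin{split}
&\LL_\ba\phi(t)=\wh m\ddot\phi(t)+\FF\dot\phi(t)+\kappa_\ba(t)\phi(t)-\int_0^t\de s\,\MM_{R,\ba}(t,s)\phi(s)\ ,\\
&\moy{\Xi_\ba(t)}=0\ ,\qquad\moy{\Xi_\ba(t)\Xi_\ba(s)}=\wh\zeta\,T(\ZZ_\ba(t),t)\,\delta(t-s)+\tfrac12\mathcal G_C(t,s)+\tfrac12\MM_{C,\ba}(t,s)\ .
\end{split}
\end{equation}
The noises of different directions, and those of different particles, are asymptotically independent. Summing over $\mu$ gives
\begin{equation}
\label{eq:overlap}
\bm u_i(t)\cdot\bm u_i(s)\to\mathcal C_\ba(t,s)=\moy{u_\ba(t)u_\ba(s)}\ ,\qquad \bm u_i(t)\cdot\bm u_j(s)\to0\quad(i\ne j)\ .
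\end{equation}
Adding a force to Eq.~\eqref{eq:expand} shows in the same way that the response matrix $\hat R_i$ of $\bm u_i$ to a force on particle $i$ satisfies $d^{-1}\mathrm{Tr}\hat R_i\to\mathcal R_\ba$, the causal Green function of $\LL_\ba$.

\subsection{Adding one bond}

Take a bond $ij$ with labels $\ba$ and $\bb$, and define $y=\bm e_{ij}\cdot\bm u_i$ and $y'=-\bm e_{ij}\cdot\bm u_j$. If the bond is cut, the tree falls into two parts whose displacements are independent of the direction of $\bm e_{ij}$. The projections on this random direction are then Gaussian. By Eq.~\eqref{eq:overlap} they are independent, with covariances $\mathcal C_\ba$ and $\mathcal C_\bb$. They are thus copies of $u_\ba$ and $u_\bb$.

Restoring the bond adds the force $-\bar v'(h_{ij})\bm e_{ij}/(2d)$ to Eq.~\eqref{eq:umicro}, up to a vector smaller by a factor $d^{-1/2}$. This force has norm $\OO(d^{-1/2})$, so linear response applies, and the limits of $|\bm u_i|^2$ and $\bm z_i$ are unchanged. Its effect on $y$ is finite, because $\bm e_{ij}\cdot\hat R_i\bm e_{ij}/d\to\mathcal R_\ba$ for a matrix independent of $\bm e_{ij}$. We obtain
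\begin{equation}
\label{eq:volterra}
y(t)=u_\ba(t)-\frac12\int_0^t\de s\,\mathcal R_\ba(t,s)\,\bar v'(h_{ij}(s))\ ,
\end{equation}
and the same for $y'$ with $\ba\to\bb$. The two ends of a bond have different kernels. Unlike in the homogeneous case, their Langevin equations cannot simply be added.

\subsection{Mean force in the driven directions}

In Eq.~\eqref{eq:zmicro} the noise is $\OO(d^{-1/2})$. The interaction term is an average over $\OO(d)$ bonds, whose processes are asymptotically independent since the $\bm e_{ij}$ are. It therefore converges to its mean under Eq.~\eqref{eq:count}. There is no reaction term here, because one bond displaces $\bm z_i$ by $\OO(1/d)$ and thereby changes its own gap by only $\OO(1/d)$. All particles with label $\ba$ thus obey the same deterministic equation, and $\bm z_i=\ZZ_\ba+\OO(d^{-1/2})$. The fluctuation disappears from Eq.~\eqref{eq:gapmicro}, which closes the argument.

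%_____________________________________________________________
\section{Scalar formulation of the inhomogeneous effective dynamics}
\label{sec:scalar}

\subsection{Closed set of equations}

Define the average over the neighbours of a particle of label $\ba$ by
\begin{equation}
\label{eq:nb}
\nb{\,\bullet\,}_\ba=\frac12\int\de\bb\,\wh\varphi(\bb)\,G(\ba-\bb)\int\de h_0\,e^{h_0}g_{\rm in}(h_0;\ba,\bb)\,\moy{\,\bullet\,}_{h|h_0,\ba,\bb}\ .
\end{equation}
By Eq.~\eqref{eq:count}, it is the limit of $(2d)^{-1}\sum_j$. We can now state the main result. The \emph{deformation} obeys
\begin{equation}
\label{eq:Z}
\boxed{\ \wh m\ddot\ZZ_\ba+\FF\big[\dot\ZZ_\ba-\bm V(\ZZ_\ba,t)\big]=\wh{\bm f}(\ZZ_\ba,t)-\nb{\bar v'(h(t))\,(\ZZ_\ba-\ZZ_\bb)}_\ba\ ,\qquad\ZZ_\ba(0)=\ba\ .\ }
\end{equation}
For each $(h_0,\ba,\bb)$, the \emph{gap} is the stochastic process
\begin{equation}
\label{eq:h}
\boxed{\ \begin{aligned}
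&h(t)=h_0+\tfrac12\big(|\ZZ_\ba(t)-\ZZ_\bb(t)|^2-|\ba-\bb|^2\big)+\tfrac12\big(\Delta_\ba(t)+\Delta_\bb(t)\big)+y(t)+y'(t)\ ,\\
&\LL_\ba y=-\tfrac12\bar v'(h)+\Xi_\ba\ ,\qquad\LL_\bb y'=-\tfrac12\bar v'(h)+\Xi'_\bb\ ,\\
&\Delta_\ba(t)=\moy{u_\ba(t)^2}\quad\text{with}\quad\LL_\ba u_\ba=\Xi_\ba\ .
\end{aligned}\ }
\end{equation}
The operators $\LL$ and the two independent Gaussian noises are given by Eq.~\eqref{eq:L}, and $y$, $y'$, $u_\ba$ start from zero. The \emph{kernels} follow from Eq.~\eqref{eq:kersums}:
\begin{equation}
\label{eq:kernels}
\boxed{\ \begin{aligned}
&\kappa_\ba(t)=\nb{\bar v''(h(t))+\bar v'(h(t))}_\ba\ ,\qquad\MM_{C,\ba}(t,s)=\nb{\bar v'(h(t))\,\bar v'(h(s))}_\ba\ ,\\
&\MM_{R,\ba}(t,s)=\frac{\delta\nb{\bar v'(h(t))}_\ba}{\delta\mathcal P(s)}\bigg|_{\mathcal P=0}\ .
\end{aligned}\ }
\end{equation}
The field $\mathcal P$ acts through $\bar v'(h)\to\bar v'(h-\mathcal P)$ in the equations for $y$ and $y'$, at fixed deformation and kernels. If $\wh m>0$, then $\dot\ZZ_\ba(0)=\bm V_0(\ba)$. The velocities $\dot y(0)$ and $\dot u_\ba(0)$ are then centred Gaussians of variance $T_0(\ba)/(2\wh m)$, and $\dot y'(0)$ is an independent one of variance $T_0(\bb)/(2\wh m)$.

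These equations are causal and contain no reference to $d$. We have not expanded in gradients, in the amplitude of the drive or in $\wh\varphi$, and we have not assumed local equilibrium. The density profile at time $t$ is
\begin{equation}
\label{eq:density}
\varphi(\bm z,t)=\int\de\ba\,\wh\varphi(\ba)\,\delta(\bm z-\ZZ_\ba(t))\ .
\end{equation}

\subsection{Uniform flows}

Let $\wh\varphi$ and $T$ be uniform, $\wh{\bm f}=\bm0$, $\wh m=0$ and $\bm V=\dot\gamma(t)z_2\hat{\bm x}_1$. Let $g_{\rm in}$ depend on the labels only through $\bm g=\ba-\bb$, in which it is then even. We try $\ZZ_\ba=\ba+\gamma(t)a_2\hat{\bm x}_1$ with kernels independent of $\ba$. The gap is even in $\bm g$, so the last term of Eq.~\eqref{eq:Z} vanishes and this equation is satisfied. With $Y=y+y'$, Eq.~\eqref{eq:h} becomes
\begin{equation}
h=h_0+\gamma g_1g_2+\tfrac12\gamma^2g_2^2+\Delta+Y\ ,\qquad\LL Y=-\bar v'(h)+\Xi\ ,
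\end{equation}
where $\Xi$ has covariance $2\wh\zeta T\delta(t-s)+\mathcal G_C+\MM_C$. The variables $g_1$, $g_2$ are standard Gaussians by Eq.~\eqref{eq:nb}. Together with Eq.~\eqref{eq:kernels}, this is the main result of Ref.~\cite{AMZ2}.\footnote{The virial stress involves the current bond vector, so the rescaled shear stress is $\beta\llbracket\bar v'(h)(g_1+\gamma g_2)g_2\rrbracket$. The preprint of Ref.~\cite{AMZ2} has the factor $g_1g_2$ instead. The extra term is needed for the shear stress of an affinely strained Poisson configuration to vanish.}

For $\wh m>0$ the same ansatz works, with one change. The strain entering the gap is that of the particles, $\gamma_p$, which obeys $\wh m\ddot\gamma_p+\FF[\dot\gamma_p-\dot\gamma]=0$ and lags behind that of the solvent.

\subsection{Conservation laws and non-local viscosity}

The measure $\de\ba\,\wh\varphi(\ba)\nb{\,\bullet\,}_\ba$ is symmetric under the exchange of the two ends of a bond. The interaction term of Eq.~\eqref{eq:Z} is antisymmetric, so it conserves momentum. Energy is a more demanding test, since it involves all three kernels. The energy per particle, divided by $d$, is $E_\ba=\wh m|\dot\ZZ_\ba|^2+\wh m\moy{\dot u_\ba^2}+\nb{\bar v(h)}_\ba$. For an isolated Newtonian system we show in Appendix~\ref{app:energy} that
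\begin{equation}
\label{eq:energy}
\dot E_\ba=\nb{\bar v'(h)\,(\omega'-\omega)}_\ba\ ,\qquad\omega=\dot\ZZ_\ba\cdot(\ZZ_\ba-\ZZ_\bb)+\dot y+\tfrac12\dot\Delta_\ba\ ,
\end{equation}
where $\omega'$ is the same quantity for the other end. The right-hand side is again antisymmetric. It describes the transport of work and heat between material points, and conserves the total energy.

As a second test, we perturb a homogeneous isotropic state by a weak flow $\bm V=V_q(t)e^{iqz_2}\hat{\bm x}_1$, and set $\ZZ_\ba=\ba+A(t)e^{iqa_2}\hat{\bm x}_1$. To first order the gap is shifted by $g_1(1-e^{-iqg_2})Ae^{iqa_2}$. This is odd in $g_1$, so the kernels do not change. Averaging over $\bm g$ in Eq.~\eqref{eq:Z} gives
\begin{equation}
\wh m\ddot A+\FF[\dot A-V_q]=-\big(1-e^{-q^2/2}\big)\Big[\kappa(t)A(t)-\int_0^t\de s\,\MM_R(t,s)A(s)\Big]\ .
\end{equation}
In equilibrium the bracket equals $\beta\int_0^t\de s\,\MM_C(t-s)\dot A(s)$ by the fluctuation-dissipation relation. A viscosity $\eta$ would produce the term $-\eta q^2\dot A/(2\rho d)$ in these units. Hence
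\begin{equation}
\eta(q)=\frac{2(1-e^{-q^2/2})}{q^2}\,\beta\rho d\int_0^\infty\de t\,\MM_C(t)\ .
\end{equation}
At $q\to0$ this agrees with the viscosity obtained from the Green--Kubo formula in Refs.~\cite{MKZ16,KMZ16}.

%_____________________________________________________________
\section{Layering instability of uniform shear}
\label{sec:layer}

We now ask whether the solution of Ref.~\cite{AMZ2} is stable at a constant shear rate $\dot\gamma>0$. We take $n=2$, uniform $T$, $\wh m=\mathcal G_R=\mathcal G_C=0$ and $\wh{\bm f}=\bm0$, and let the initial density depend on $a_2$. Then $Z_{\ba,1}-a_1$, $Z_{\ba,2}$ and the kernels depend only on $a_2$. The system is a stack of sliding layers, with density $\varphi(z,t)$ along the gradient direction $z=z_2$. The P\'eclet number is $\Pe=\dot\gamma\wh\zeta/T$.

\subsection{Reduction to a two-body problem}

The instability is slow, so we first write the kernels in a form suited to long times. We use the integrated response $\chi_\ba(t,s)=\int_0^s\de s'\,\MM_{R,\ba}(t,s')$, as in Ref.~\cite{MZ22}. A constant field $\mathcal P$ is equivalent to a shift of $h_0$, and an integration by parts over $h_0$ in Eq.~\eqref{eq:nb} gives
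\begin{equation}
\kappa_\ba(t)-\chi_\ba(t,t)=-\nb{\bar v'(h(t))\,\partial_{h_0}\ln g_{\rm in}}_\ba\ .
\end{equation}
The right-hand side vanishes if $g_{\rm in}=1$. Otherwise it involves only the pairs that were initially correlated, and it decays as they separate. After this transient,
\begin{equation}
\LL_\ba y=\wh\zeta\dot y+\int_0^t\de s\,\chi_\ba(t,s)\dot y(s)\ .
\end{equation}
A pair contributes to $\chi_\ba(t,s)$ or $\MM_{C,\ba}(t,s)$ only if it interacts at time $t$ and has already interacted by time $s$. Both kernels therefore decay over the duration of an encounter. They correct the friction and the noise by a relative amount
\begin{equation}
\varepsilon\sim\frac1{\wh\zeta}\int\de s\,|\chi_\ba(t,s)|+\frac1{T\wh\zeta}\int\de s\,|\MM_{C,\ba}(t,s)|\ ,
\end{equation}
which does not grow with $t$.

In the two regimes studied below, $\varepsilon\to0$ and the layers are nearly immobile along $z$ during an encounter. To leading order we then have $\LL_\ba=\wh\zeta\partial_t$ and $\dot\Delta_\ba=T/\wh\zeta$. Write $\ZZ_\ba-\ZZ_\bb=(x,g)$, $\nu=\Pe\,g$ and $\theta=Tt/\wh\zeta$. With $B$ a standard Brownian motion, Eq.~\eqref{eq:h} reduces to
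\begin{equation}
\label{eq:twobody}
\de x=\nu\,\de\theta\ ,\qquad\de h=[1+\nu x-\beta\bar v'(h)]\,\de\theta+\sqrt2\,\de B\ .
\end{equation}
Pairs that have not yet met keep the weight $e^k/(2\pi)=G(g)G(x)e^h$ of Eq.~\eqref{eq:count}. The stationary pair density is thus $G(g)p_\nu(x,h)$, where $p_\nu$ is the stationary density of Eq.~\eqref{eq:twobody} that equals $G(x)e^h$ upstream. We define
\begin{equation}
\label{eq:w}
w(\nu)=-\beta\int\de x\,\de h\,\bar v'(h)\,p_\nu(x,h)\ ,\qquad W(g)=G(g)\,w(\Pe\,g)\ .
\end{equation}
Both functions are even. The second component of Eq.~\eqref{eq:Z}, with Eq.~\eqref{eq:density}, now gives
\begin{equation}
\label{eq:slow}
\partial_t\varphi(z,t)=-\frac{T}{2\wh\zeta}\,\partial_z\Big[\varphi(z,t)\int\de g\,g\,W(g)\,\varphi(z-g,t)\Big]\ .
\end{equation}
The function $W$ plays the role of the flow kernel of Refs.~\cite{BK11,SAB17}. A perturbation $e^{iqz+\lambda t}$ of the uniform density $\wh\varphi$ has the growth rate
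\begin{equation}
\label{eq:lambda}
\lambda(q)=-\frac{\wh\varphi T}{2\wh\zeta}\,q\int\de g\,g\,W(g)\sin(qg)\ .
\end{equation}

Without shear, $p_0=G(x)e^{h-\beta\bar v}$ and $w(0)=\int\de h\,e^h(1-e^{-\beta\bar v})$. Then $\lambda=-\wh\varphi Tw(0)q^2e^{-q^2/2}/(2\wh\zeta)$, so a repulsive fluid is stable, although the restoring force is very weak at large $q$. Under shear, distant layers pass each other quickly, while particles in nearby layers have time to avoid each other. Nearby layers thus repel less than the Gaussian law would imply. This can change the sign of the Fourier transform in Eq.~\eqref{eq:lambda}, as in the equilibrium clustering criterion of Ref.~\cite{LLWL01}.

\subsection{Case of dilute hard spheres}

We first let $\wh\varphi\to0$ at fixed $\Pe$ and $q$. Both $\varepsilon$ and the velocities of the layers relative to the solvent vanish in this limit, so Eq.~\eqref{eq:lambda} gives the leading term of the growth rate. For hard spheres we solve the two-body problem in Appendix~\ref{app:airy}, with the result
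\begin{equation}
\label{eq:airy}
w(\nu)=\frac{|\nu|}{\sqrt{2\pi}}\,Q(\alpha)\ ,\qquad Q(\alpha)=e^{\alpha^3/12}\int_{-i\infty}^{i\infty}\frac{\de z}{2\pi i}\,\frac{e^{-\alpha z}}{\Ai(z)^2}\ ,\qquad\alpha=\Big(\frac2{\nu^2}\Big)^{1/3}\ .
\end{equation}
It interpolates between $w=1+\nu^2+\dots$ at small $\nu$ and $w\simeq|\nu|/\sqrt{2\pi}$ at large $\nu$. In Appendix~\ref{app:sign} we prove the following property of Eqs.~\eqref{eq:lambda} and~\eqref{eq:airy}:
\begin{equation}
\label{eq:allPe}
\boxed{\ \text{for every }\Pe>0\text{ there is a finite }q_*(\Pe)\text{ such that }\lambda(q)>0\text{ for all }q>q_*(\Pe)\ .\ }
\end{equation}
At any non-zero shear rate, the uniform flow of sufficiently dilute hard spheres is therefore unstable when $d=\infty$.

For $\Pe\to\infty$ the rate is elementary. Inserting $w=|\nu|/\sqrt{2\pi}$ in Eq.~\eqref{eq:lambda} gives
\begin{equation}
\lambda(q)=\frac{\wh\varphi\dot\gamma}{2\pi}\,q\,D''(q)\ ,\qquad D(q)=\int_0^\infty\de g\,e^{-g^2/2}\sin(qg)=e^{-q^2/2}\int_0^q\de p\,e^{p^2/2}\ .
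\end{equation}
Up to a rescaling, $D$ is Dawson's integral, whose positive inflection point is at $1.50197\ldots$~\cite{AS}. The unstable modes are thus $q>\sqrt2\times1.50197\ldots\simeq2.124$, and $\lambda\simeq\wh\varphi\dot\gamma/(\pi q^2)$ at large $q$. For small $\Pe$, the expansion of $w$ multiplies the equilibrium rate by $1+\Pe^2(3-q^2)+\dots$. This suggests that the unstable band recedes to $q\gtrsim1/\Pe$, where the rates are extremely small.

\subsection{Case of soft particles at arbitrary density}

Now let $\bar v\not\equiv0$ be smooth, bounded and of finite range, and take $g_{\rm in}=1$. We keep $\wh\varphi$ and $T$ fixed and arbitrary, and let $\Pe\to\infty$. An encounter lasts a time $\theta\sim\min(1,1/|\nu|)$ and involves finite forces. Averaging over $g$ gives $\varepsilon=\OO(\wh\varphi\ln\Pe/\Pe)$, so the kernels are again weak.

For fast encounters we use the variable $k=h-x^2/2$, in which the stationary equation reads
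\begin{equation}
\nu\,\partial_xp_\nu=\partial_k\big[\partial_kp_\nu-p_\nu+\beta\bar v'(k+x^2/2)\,p_\nu\big]\ .
\end{equation}
For $\nu\to+\infty$ its solution is
\begin{equation}
p_\nu=G(0)\Big\{e^k+\frac\beta\nu\int_{-\infty}^x\de x'\,\partial_k\big[e^k\bar v'(k+x'^2/2)\big]+\OO(\nu^{-2})\Big\}\ .
\end{equation}
We insert this in Eq.~\eqref{eq:w}. The integrand is even in $x$ and in $x'$, so the region $x'<x$ gives half of the integral over the plane. With $I(k)=\int\de x\,\bar v'(k+x^2/2)$ and $\int\de k\,I\,\partial_k(e^kI)=\frac12\int\de k\,e^kI^2$, we get
\begin{equation}
\label{eq:wsoft}
w(\nu)=w_\infty-\frac c{|\nu|}+\OO(\nu^{-2})\ ,\qquad w_\infty=\beta\int\de h\,e^h\bar v(h)\ ,\qquad c=\frac{\beta^2}{4\sqrt{2\pi}}\int\de k\,e^kI(k)^2\ .
\end{equation}
Since $I$ is an Abel transform of $\bar v'$, it is not identically zero, and $c>0$.

We consider wavevectors $q=\Pe\,\tilde q$ with $\tilde q$ fixed. The constant $w_\infty$ contributes to $\lambda$ a term proportional to $q^2e^{-q^2/2}$, which is negligible. The remainder $w-w_\infty$ gives the layers a velocity of order $\delta\varphi/\Pe^2$, where $\delta\varphi$ is the amplitude of the modulation. This is small, so we must check that the neglected terms are smaller still.

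\textit{(i)} The term $w_\infty$ is the force obtained by setting $y=u_\ba$ and $y'=u_\bb$. Since $u_\ba$ is a centred Gaussian, $\moy{e^{-u_\ba-\Delta_\ba/2}}=1$, and such pairs keep the weight $e^k$ for any kernels and any deformation. This term therefore receives no correction. The kernels affect only $w-w_\infty$, by a relative amount $\OO(\varepsilon)$.

\textit{(ii)} The kernels are themselves modulated, by $\OO(\varepsilon\,\delta\varphi/\wh\varphi)$. The modulation at the layer under consideration changes $W$ by a function even in $g$, which exerts no force. The modulation at the other layer enters Eq.~\eqref{eq:slow} like $\delta\varphi(z-g)$, with an extra factor $\varepsilon$.

\textit{(iii)} The mean force along the flow vanishes for the pairs in \textit{(i)}, by symmetry in $x$. The rest of it changes $\nu$ by $\OO(\delta\varphi/\Pe)$, and so does the drift of the layers during an encounter. The resulting change of their velocity is of order $\wh\varphi\,(\delta\varphi/\Pe)\int\de g\,|gG(g)w'(\Pe\,g)|=\OO(\varepsilon\,\delta\varphi/\Pe^2)$.

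Eq.~\eqref{eq:lambda} thus holds to leading order, and gives
\begin{equation}
\lambda\simeq\frac{\wh\varphi T}{2\sqrt{2\pi}\,\wh\zeta\,\Pe}\;\tilde q\int\de\nu\,\nu\,[w_\infty-w(\nu)]\sin(\tilde q\nu)\ ,
\end{equation}
where the integral is regularised by the factor $e^{-\nu^2/(2\Pe^2)}$. For small $\tilde q$ the tail in Eq.~\eqref{eq:wsoft} dominates, and $\tilde q$ times the integral tends to $2c$. The growth rate therefore reaches the value
\begin{equation}
\label{eq:soft}
\boxed{\ \lambda\simeq\frac{\wh\varphi}{8\pi\wh\zeta^2\dot\gamma}\int\de k\,e^k\Big[\int\de x\,\bar v'\big(k+\tfrac12x^2\big)\Big]^2>0\qquad(\Pe\to\infty\text{, then }q/\Pe\to0)\ .\ }
\end{equation}
It is independent of temperature. For every such potential and at every density, uniform shear is unstable once it is fast enough.

%_____________________________________________________________
\section{Conclusions}
\label{sec:concl}

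We have extended the infinite-dimensional DMFT from an imposed uniform shear to flows, forces, temperatures and densities that vary arbitrarily along finitely many directions. The theory consists of the force balance~\eqref{eq:Z}, the gap process~\eqref{eq:h} and the local kernels~\eqref{eq:kernels}. The equations of Ref.~\cite{AMZ2} are its affine solution, and they remain correct at finite times for an exactly uniform initial state. In the two regimes that we have solved, Eqs.~\eqref{eq:allPe} and~\eqref{eq:soft}, their steady state is unstable to layering. Flow curves computed from the homogeneous equations should therefore be accompanied by a stability analysis.

These statements take $d\to\infty$ first. In finite dimension the thermal noise in Eq.~\eqref{eq:zmicro} adds a damping $-Tq^2/(2\wh\zeta d)$ to $\lambda(q)$. We expect it to cut off the unstable band and to restore a finite critical shear rate, as found in Ref.~\cite{SAB17}. We have not derived the full $1/d$ correction. Hydrodynamic interactions are absent from the model, as they are in Ref.~\cite{AMZ2}.

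We have not settled the stability of dense, slowly sheared states, nor followed the layers into the nonlinear regime. Both questions are now posed by closed equations, which for a stack of layers involve a single spatial label. Their numerical solution could also show whether shear localisation pre-empts the homogeneous yielding of a strained glass~\cite{RUYZ15}, and would give flow profiles against which non-local constitutive laws can be tested.

\appendix

%_____________________________________________________________
\section{Local energy balance}
\label{app:energy}

We set $\wh\zeta=\mathcal G_R=\mathcal G_C=0$ and $\wh{\bm f}=\bm 0$, and omit the label $\ba$. From $\LL u=\Xi$ we have
\begin{equation}
\label{eq:A1}
\wh m\moy{\ddot u(t)u(t')}=-\kappa(t)\mathcal C(t,t')+\int_0^t\de s\,\MM_R(t,s)\mathcal C(s,t')+\frac12\int_0^{t'}\de s\,\mathcal R(t',s)\MM_C(t,s)\ .
\end{equation}
Next we multiply Eq.~\eqref{eq:volterra} at time $t'$ by $\bar v'(h(t))$ and integrate by parts over the Gaussian process $u$. A shift of $u$ changes the gap directly, and it acts on the earlier forces like the field $-\mathcal P$. Hence
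\begin{equation}
\label{eq:A2}
\nb{\bar v'(h(t))\,y(t')}=\nb{\bar v''(h(t))}\mathcal C(t,t')-\int_0^t\de s\,\MM_R(t,s)\mathcal C(s,t')-\frac12\int_0^{t'}\de s\,\mathcal R(t',s)\MM_C(t,s)\ .
\end{equation}
Adding Eqs.~\eqref{eq:A1} and~\eqref{eq:A2} and using the definition of $\kappa$, we find
\begin{equation}
\wh m\moy{\ddot u(t)u(t')}=-\nb{\bar v'(h(t))\,[y(t')+\mathcal C(t,t')]}\ .
\end{equation}
We differentiate with respect to $t'$ at $t'=t$, where $\partial_{t'}\mathcal C=\dot\Delta/2$, and add Eq.~\eqref{eq:Z} multiplied by $\dot\ZZ_\ba$. This shows that the kinetic energy changes at the rate $-2\nb{\bar v'(h)\,\omega}$. By Eq.~\eqref{eq:h}, $\dot h=\omega+\omega'$, so the potential energy changes at the rate $\nb{\bar v'(h)(\omega+\omega')}$. The sum is Eq.~\eqref{eq:energy}.

%_____________________________________________________________
\section{Force between two layers of hard spheres}
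\label{app:airy}

\subsection{Reduction to the minimum of a free path}

Let $\nu>0$, and choose the origin of time so that $x=\nu\theta$. Without interaction, the gap $H$ obeys $\de H=(1+\nu^2\theta)\de\theta+\sqrt2\,\de B$. Apart from a factor $G(0)$, the paths carry a weight whose one-time density is $\varpi(\theta,h)=e^{h-\nu^2\theta^2/2}$.

The hard-sphere gap is the path reflected at zero, $h=H+L$, with $L(\theta)=\max\{0,-\min_{\theta'\le\theta}H(\theta')\}$. The increment $\de L$ replaces $-\beta\bar v'\de\theta$. Since $\de x=\nu\,\de\theta$, Eq.~\eqref{eq:w} gives $w=\nu G(0)Q$, where $Q$ is the integral of $L(\infty)$ over all paths. Translating a path by a constant $m$ multiplies its weight by $e^m$, so $\min H$ has a density proportional to $e^m$. Because $\int_{-\infty}^0\de m\,|m|e^m=1$, the number $Q$ is also the density of $\min H$ at zero.

We decompose this density according to the time of the minimum, adapting Chernoff's argument~\cite{Ch64}. Let $S(b,h)$ be the probability that $h+b\theta+\nu^2\theta^2/2+\sqrt2B(\theta)$ stays positive for all $\theta>0$, and let $K(b)=\partial_hS(b,0)$. The time-reversed free process has drift $-(1+\nu^2\theta)+2\partial_h\ln\varpi=1-\nu^2\theta$. Given $H(\theta)=h$, the future and the past are therefore independent, and they stay positive with probabilities $S_\pm=S(1\pm\nu^2\theta,h)$.

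The density of the paths whose global minimum is zero and is reached before $\theta$ is then
\begin{equation}
\Phi(\theta)=\int_0^\infty\de h\,P\,S_+\ ,\qquad P=\varpi\,\partial_hS_-=(\partial_h-1)(\varpi S_-)\ .
\end{equation}
It increases from $0$ to $Q$. With $b=1+\nu^2\theta$, the function $S_+$ solves the backward equation $\partial_\theta S_+=-\partial_h^2S_+-b\,\partial_hS_+$. The function $\varpi S_-$ is the density of the paths absorbed at zero, and solves the forward equation. The coefficients do not depend on $h$, so $P$ solves it too: $\partial_\theta P=\partial_h^2P-b\,\partial_hP$. Integrating by parts and using $S_+=0$ at $h=0$, we obtain $\Phi'=P\,\partial_hS_+|_{h=0}$. Hence
\begin{equation}
\label{eq:QK}
Q=\int_{-\infty}^\infty\de\theta\,e^{-\nu^2\theta^2/2}\,K(1+\nu^2\theta)\,K(1-\nu^2\theta)\ .
\end{equation}

\subsection{Airy representation}

We use a result of Groeneboom~\cite{Gr89}, in the form of Ref.~\cite[Theorem 3.1(i)]{GLT15}. The probability that $x+2r\tau+\tau^2+B(\tau)$ stays positive for all $\tau>0$ has, at $x=0^+$, the derivative
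\begin{equation}
\frac{e^{2r^3/3}}{4^{1/3}\pi}\int_{-\infty}^\infty\de p\,\frac{e^{-irp}}{\Ai(i2^{-1/3}p)}\ .
\end{equation}
Our process takes this form for $\theta=2^{1/3}\alpha^2\tau$, $h=2^{2/3}\alpha x$ and $r=2^{-4/3}\alpha b$, with $\alpha^3=2/\nu^2$. Therefore
\begin{equation}
K(b)=\frac{e^{(\alpha b)^3/24}}{\alpha}\,\psi\Big(\frac{\alpha b}2\Big)\ ,\qquad\psi(r)=\int_{-i\infty}^{i\infty}\frac{\de z}{2\pi i}\,\frac{e^{-rz}}{\Ai(z)}\ .
\end{equation}
In Eq.~\eqref{eq:QK} we set $\varrho=\theta/\alpha^2$, so that the arguments of $\psi$ are $\alpha/2\pm\varrho$. The two cubic exponents add up to $\alpha^3/12+\alpha\varrho^2$, while $\nu^2\theta^2/2=\alpha\varrho^2$. The Gaussian factor cancels, and
\begin{equation}
Q=e^{\alpha^3/12}\int\de\varrho\;\psi\Big(\frac\alpha2+\varrho\Big)\,\psi\Big(\frac\alpha2-\varrho\Big)\ .
\end{equation}
The convolution theorem now gives Eq.~\eqref{eq:airy}.

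Both limits can be checked directly. For small $\nu$, the equation $\partial_h^2S+b\,\partial_hS=-\nu^2\partial_bS$ is solved to lowest order by $S=1-e^{-bh}$. Integrating it over $h$ then gives $K=b+\nu^2/b^2+\dots$, and Eq.~\eqref{eq:QK} yields $w=1+\nu^2+\dots$, which starts with the equilibrium value. For large $\nu$ diffusion is negligible. The pairs in contact at $x<0$ then have total weight $G(x)$ and bear the force $\nu|x|$, so $w\simeq\nu/\sqrt{2\pi}$.

%_____________________________________________________________
\section{Sign of the growth rate at large wavevector}
\label{app:sign}

We prove the statement~\eqref{eq:allPe}, using standard properties of the Airy functions~\cite{AS}. The zeros of $\Ai$ lie on the negative axis. In any sector $|\arg z|\le\pi-\delta$ one has
\begin{equation}
\label{eq:aibound}
|\Ai(z)|^{-2}\le C\,(1+|z|)^{1/2}\,\big|e^{4z^{3/2}/3}\big|\ .
\end{equation}
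Thus $Q$ is an entire function of $\alpha$, real on the real axis. The ends of its contour can be moved within the sectors $\pi/3<\pm\arg z<\pi$. We continue $w(\nu)=\nu Q(\alpha)/\sqrt{2\pi}$ from $\nu>0$ to $\mathrm{Re}\,\nu\ge0$, $\nu\neq0$, which corresponds to $|\arg\alpha|\le\pi/3$.

\textit{(i) Bound in the half-plane.} Set $z=(\alpha/2+\tau)^2$ and integrate along the two rays $\tau=\varrho\,e^{\pm4\pi i/9}$, $\varrho\ge0$. On them $|\arg z|\le8\pi/9$, and
\begin{equation}
\frac{\alpha^3}{12}-\alpha z+\frac43z^{3/2}=\alpha\tau^2+\frac43\tau^3\ .
\end{equation}
The real part is at most $-c_0|\alpha|\varrho^2-\frac23\varrho^3$, with $c_0=-\cos(5\pi/9)>0$. By Eq.~\eqref{eq:aibound},
\begin{equation}
|Q(\alpha)|\le C\int_0^\infty\de\varrho\,(1+|\alpha|+\varrho)^2\,e^{-c_0|\alpha|\varrho^2-2\varrho^3/3}\le C'(1+|\alpha|)^{3/2}\ .
\end{equation}
It follows that $|w(\nu)|\le C''(1+|\nu|)$ for $\mathrm{Re}\,\nu\ge0$.

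\textit{(ii) Sign on the imaginary axis.} For $y>0$ we have $\mathrm{Im}\,w(iy)=y\,\mathrm{Re}\,Q(re^{i\pi/3})/\sqrt{2\pi}$, with $r=(2/y^2)^{1/3}$. For $\alpha=re^{i\pi/3}$ we rotate the contour onto the line $z=e^{2\pi i/3}x$, $x\in\mathbb R$. Its lower half has $\arg z=-\pi/3$, where convergence is provided by $e^{-\alpha z}=e^{rx}$. The identity $\Ai(e^{2\pi i/3}x)=\frac12e^{i\pi/3}[\Ai(x)-i\Bi(x)]$ gives
\begin{equation}
\begin{split}
Q(re^{i\pi/3})&=\frac{2e^{-r^3/12}}{\pi i}\int_{-\infty}^\infty\frac{e^{rx}\,\de x}{[\Ai(x)-i\Bi(x)]^2}\ ,\\
\mathrm{Re}\,Q(re^{i\pi/3})&=\frac{4e^{-r^3/12}}{\pi}\int_{-\infty}^\infty\de x\,e^{rx}\,\frac{\Ai(x)\Bi(x)}{[\Ai(x)^2+\Bi(x)^2]^2}\ .
\end{split}
\end{equation}
In the last integral the half-line $x>0$ gives a positive contribution that increases with $r$. For $x<0$ the fraction is bounded by $C(1+|x|)^{1/2}$, so that contribution tends to zero as $r\to\infty$. Hence there is $y_0>0$ such that $\mathrm{Im}\,w(iy)>0$ for $0<y\le y_0$.

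\textit{(iii) Conclusion.} Eq.~\eqref{eq:lambda} can be written as
\begin{equation}
\lambda(q)=-\frac{\wh\varphi T}{\wh\zeta}\,q\;\mathrm{Im}\int_0^\infty\de g\,g\,G(g)\,w(\Pe\,g)\,e^{iqg}\ .
\end{equation}
Let $y_1=y_0/\Pe$. By \textit{(i)} and the decay of $G$, the path can be deformed into the segment from $0$ to $iy_1$, followed by the horizontal half-line from $iy_1$. The half-line contributes $\OO(e^{-qy_1})$ to the integral, so that
\begin{equation}
\lambda(q)=\frac{\wh\varphi T}{\wh\zeta}\,q\left[\int_0^{y_1}\de y\,\frac{y\,e^{y^2/2}}{\sqrt{2\pi}}\;\mathrm{Im}\,w(i\Pe\,y)\;e^{-qy}+\OO(e^{-qy_1})\right]\ .
\end{equation}
By \textit{(ii)} the integrand is positive. Restricting the integral to $y<y_1/2$ bounds it below by a positive constant times $e^{-qy_1/2}$. This exceeds the error term for all sufficiently large $q$, which proves~\eqref{eq:allPe}.

%_____________________________________________________________
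\end{document}
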